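\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dd}{\mathrm d}
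\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\title[NHYM connections with prescribed Chern classes]
{Non-Hermitian Yang--Mills connections\\with prescribed Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, in two settings, which smooth complex vector bundles
carry a non-Hermitian Yang--Mills connection. Let $X$ be a projective
surface whose canonical class has positive degree for some
polarization, for example a surface of general type. For every K\"ahler
metric on $X$, a bundle of rank at least three carries such a connection
if and only if its first Chern class is of type $(1,1)$. The second
Chern class is arbitrary, so no form of the Bogomolov--L\"ubke inequality
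survives. Each of these bundles has irreducible solutions in families of
unbounded dimension. On a K\"ahler--Einstein manifold of dimension at
least three and nonzero scalar curvature, some multiple of a bundle
carries a solution if and only if the rational Chern classes of the
bundle are algebraic. Finally, we disprove the autoduality conjecture
of Kaledin and Verbitsky on every irreducible compact hyperk\"ahler
manifold of complex dimension at least four.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of complex
dimension $n$. A connection $D$ on a smooth complex vector bundle $E$ is
\emph{non-Hermitian Yang--Mills} (NHYM) if
\begin{equation}\label{eq:NHYM}
 F_D^{2,0}=F_D^{0,2}=0,\qquad i\Lambda_\omega F_D=\lambda\Id_E
\end{equation}
with $\lambda$ constant. No Hermitian metric is required to be parallel.
Kaledin and Verbitsky \cite{KV} proposed these connections as the
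counterpart, for nonzero Chern classes, of the flat connections of
nonabelian Hodge theory. On a surface, the solutions with $\lambda=0$
are the complex anti-self-dual connections.

A unitary solution restricts the topology of $E$ in two ways. The bundle
must admit a holomorphic structure. Its discriminant must also satisfy
the Bogomolov--L\"ubke inequality \cite{Lubke}
\begin{equation}\label{eq:BL}
 \Delta(E)\cdot[\omega]^{n-2}\ge0,\qquad
 \Delta(E)=2r\,c_2(E)-(r-1)\,c_1(E)^2,
\end{equation}
where $r=\rk E$, and equality forces projective flatness. The first
restriction applies to every NHYM connection. Question~8.8 of \cite{KV}
concerns the equality case of the second: must an NHYM connection with
vanishing Chern classes be flat? Ren \cite{Ren} showed that it need not
be, even under stability assumptions. His examples live on quotients of
products of curves, with product metrics. Behind this question lies a
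more basic one.

\medskip
\noindent\textbf{Question (existence).}
\emph{Given $(X,\omega)$, which smooth complex vector bundles over $X$
carry an NHYM connection?}
\medskip

Our first theorem answers it in rank at least three, for a large class
of surfaces and for all their K\"ahler metrics. Write $K$ for the
canonical bundle. A connection is \emph{irreducible} if $0$ and $E$ are
its only parallel subbundles.

\begin{theorem}\label{thm:surface}
Let $X$ be a smooth projective surface with $K\cdot L>0$ for some ample
line bundle $L$, and let $\omega$ be any K\"ahler form on $X$. A smooth
complex vector bundle $E$ of rank $r\ge3$ carries an NHYM connection if
and only if $c_1(E)$ is of type $(1,1)$.

Suppose that this condition holds, and let $1\le p\le r-2$. Then $E$
carries irreducible non-flat NHYM connections preserving a Hermitian
form of signature $(r-p,p)$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
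\item for every $N$ there is a continuous family of pairwise gauge
inequivalent such connections, parametrized by a ball of dimension $N$;
\item their holomorphic bundles $(E,D^{0,1})$ have quotient line bundles
of arbitrarily negative degree, and so do not form a bounded family.
\end{enumerate}
\end{theorem}

For example, fix any K\"ahler metric on a smooth quintic surface in
$\PP^3$. Every integer is then the second Chern number of an irreducible
complex anti-self-dual connection of rank three. This includes the trivial
bundle, although the surface is simply connected. Parts~(i) and~(ii)
contrast with the flat case, where the connections of a given rank form a
bounded family with a moduli space of finite type \cite{SimpsonModuli}.

Among surfaces of nonnegative Kodaira dimension, the hypothesis on $X$
is sharp.

\begin{corollary}\label{cor:dichotomy}
Let $X$ be a compact K\"ahler surface of nonnegative Kodaira dimension.
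If $X$ is projective and $c_1(X)\ne0$ in real cohomology, then the
conclusions of Theorem~\ref{thm:surface} hold for every K\"ahler metric.
Otherwise, every K\"ahler class contains a metric for which all NHYM
bundles satisfy $\Delta(E)\ge0$.
\end{corollary}

In higher dimensions we answer the existence question up to multiples,
for K\"ahler--Einstein metrics. A rational cohomology class is
\emph{algebraic} if it is a rational combination of classes of
subvarieties.

\begin{theorem}\label{thm:KE}
Let $(X,\omega)$ be a compact K\"ahler--Einstein manifold of dimension
$n\ge3$ with nonzero scalar curvature, and let $E$ be a smooth complex
vector bundle over $X$. Then $E^{\oplus m}$ carries an NHYM connection
for some $m\ge1$ if and only if all rational Chern classes of $E$ are
algebraic.
\end{theorem}

By the Aubin--Yau theorem \cite{Aubin,Yau}, this covers every manifold of
dimension at least three with ample canonical bundle. It also covers
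$\PP^n$, $n\ge3$, with the Fubini--Study metric.

\begin{corollary}\label{cor:Hodge}
Let $X$ be as in Theorem~\ref{thm:KE}. The Hodge conjecture holds for $X$
if and only if every smooth bundle whose Chern classes $c_j$ are of type
$(j,j)$ has a multiple carrying an NHYM connection.
\end{corollary}

Every projective manifold has a branched double cover with ample
canonical bundle, and the Hodge conjecture descends along finite covers.
Corollary~\ref{cor:Hodge} is therefore a reformulation of the whole
conjecture, though it proves no new case of it.

Chern--Weil positivity has one more consequence for unitary solutions.
On a hyperk\"ahler manifold, a connection is \emph{autodual} if its
curvature is invariant under the unit quaternions $SU(2)$. Unitary
solutions of \eqref{eq:NHYM} are autodual as soon as $c_1$ and $c_2$ are
$SU(2)$-invariant. Kaledin and Verbitsky extended this to a neighbourhood
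of the stable unitary locus \cite[Theorem~3.11]{KV} and conjectured it in
general.

\medskip
\noindent\textbf{Conjecture of \cite[\S1.1]{KV} (autoduality).}
\emph{Over a compact hyperk\"ahler manifold, every NHYM connection on a
bundle with $SU(2)$-invariant $c_1$ and $c_2$ is autodual.}

\begin{theorem}\label{thm:autodual}
Let $X$ be a compact hyperk\"ahler manifold with holonomy $Sp(m)$,
$m\ge2$. There is a bundle over $X$ with $SU(2)$-invariant Chern classes
that carries an irreducible NHYM connection which is not autodual.
\end{theorem}

The holomorphic bundles that we construct for Theorem~\ref{thm:surface}
are unstable, as they must be when $\Delta(E)<0$. The one in
Theorem~\ref{thm:autodual} is strictly semistable. We do not settle the
existence question in rank two, on surfaces such as $\PP^2$, or for
general K\"ahler metrics in higher dimensions.

The proof of Theorem~\ref{thm:surface} rests on Serre duality. On a
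surface, an extension of $Q$ by $S$ is dual to an extension of $S$ by
$Q\otimes K$. Under this duality, a positive metric solving a bounded
perturbation of the Hermitian--Einstein equation becomes an indefinite
metric solving \eqref{eq:NHYM} exactly. We solve the perturbed equation
on sufficiently stable bundles by degree theory. The twist by $K$ then
lowers $c_2$ by an amount that grows as $S$ becomes more negative.
Theorems~\ref{thm:KE} and~\ref{thm:autodual} use explicit connections on
sums of tensor bundles.

On flat space, our duality is the classical B\"acklund transformation of
Corrigan--Fairlie--Yates--Goddard \cite{CFYG}, which exchanges $SU(2)$
and $SU(1,1)$ solutions; see \cite{BFNY,MCN} for higher rank. The $SU(1,1)$
instantons on $H^2\times S^2$ behind the vortices of Popov \cite{Popov}
and Manton \cite{Manton} correspond to a scalar-flat special case
(Remark~\ref{rem:Popov}); see also Ono \cite{Ono}. The perturbed equation
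was studied by Bradlow--Garc\'ia-Prada \cite{BGP} and
Daskalopoulos--Uhlenbeck--Wentworth \cite{DUW} when its coefficient is a
constant of the sign that makes the associated functional convex. Our
coefficient is a multiple of the scalar curvature, and on a surface of
general type its average has the other sign. The connections on tensor
bundles are modelled on the quiver description of homogeneous bundles
\cite{AG,OR}, and the one in Theorem~\ref{thm:autodual} is a curved
analogue of the constant matrix connections in \cite{Ren}.
Pan--Shen--Zhang \cite{PSZ} proved that semisimple NHYM connections admit
harmonic metrics, so all our irreducible examples do. For the geometry of
the stable moduli space see Wang \cite{Wang}. Indefinite
Hermitian--Einstein metrics also arise from the Hull--Strominger system
\cite{GG}.

Section~\ref{sec:duality} sets up the duality, and
Section~\ref{sec:analysis} solves the perturbed equation.
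Section~\ref{sec:surface} proves the results on surfaces.
Sections~\ref{sec:KE} and~\ref{sec:autodual} treat K\"ahler--Einstein and
hyperk\"ahler manifolds.

\section{The surface duality}\label{sec:duality}

We write $\Lambda=\Lambda_\omega$ and use local coframes of
$(1,0)$-forms with
\[
 \omega=i\sum_j\theta^j\wedge\bar\theta^j,\qquad |\theta^j|=1,\qquad
 i\Lambda(\theta^j\wedge\bar\theta^k)=\delta_{jk}.
\]
Functions are integrated against the volume form normalized to total
mass one. Degrees and slopes of sheaves are
\[
 \deg\cF=2\pi n\,\frac{c_1(\cF)\cdot[\omega]^{n-1}}{[\omega]^n},
 \qquad \mu(\cF)=\frac{\deg\cF}{\rk\cF}.
\]
Then $\lambda=\mu(E)$ in \eqref{eq:NHYM}. In particular, every nonzero
parallel subbundle of an NHYM bundle $E$ has slope $\mu(E)$. Stability
means slope stability. A stable bundle has a Hermitian--Einstein metric,
unique up to scale \cite{Donaldson,UY}.

Let $U,V$ be Hermitian holomorphic bundles with Chern connections
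$\nabla_U,\nabla_V$. For
$\beta=\sum\beta_j\bar\theta^j\in\Omega^{0,1}(\Hom(V,U))$, put
$\beta^*=\sum\beta_j^*\theta^j$. For $\epsilon=\pm1$, the connection
\begin{equation}\label{eq:block}
 D_\epsilon(U,V,\beta)=
 \begin{pmatrix}\nabla_U&\beta\\-\epsilon\beta^*&\nabla_V\end{pmatrix}
\end{equation}
on $U\oplus V$ preserves the form $h_U\oplus\epsilon h_V$. Its curvature
is
\[
 F=\begin{pmatrix}
 F_U-\epsilon\,\beta\wedge\beta^*&\dd_\nabla\beta\\
 -\epsilon\,\dd_\nabla\beta^*&F_V-\epsilon\,\beta^*\wedge\beta
 \end{pmatrix}.
\]
Hence $F$ has type $(1,1)$ and $i\Lambda F$ is block diagonal exactly when
\begin{equation}\label{eq:harmonic}
 \dbar\beta=0,\qquad\Lambda\partial_\nabla\beta=0.
\end{equation}
The diagonal blocks of $i\Lambda F$ are
\begin{equation}\label{eq:diagonal}
 i\Lambda F_U+\epsilon\sum_j\beta_j\beta_j^*,\qquad
 i\Lambda F_V-\epsilon\sum_j\beta_j^*\beta_j.
\end{equation}

Now let $X$ be a surface. Give $K$ the metric induced by $\omega$, and put
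\[
 \kappa=i\Lambda F_K\in C^\infty(X,\RR).
\]
This is a negative constant multiple of the scalar curvature. Let
\[
 0\longrightarrow S\longrightarrow\cG\longrightarrow Q\longrightarrow0
\]
be an exact sequence of holomorphic bundles, and let $H$ be a positive
Hermitian metric on $\cG$. Write $\pi_H^\perp$ for the orthogonal
projection onto $S^\perp\simeq Q$. The Chern connection of $H$ is
$D_{+1}(S,Q,\beta)$, where $\beta$ represents the extension. Define
\begin{equation}\label{eq:gamma}
 \gamma=(\beta_2^*\,\bar\theta^1-\beta_1^*\,\bar\theta^2)
        \otimes(\theta^1\wedge\theta^2)
 \in\Omega^{0,1}(\Hom(S,Q\otimes K)).
\end{equation}
As a $(2,1)$-form, $\gamma$ equals $i\beta^*\wedge\omega$, so it does not
depend on the coframe. We call
\[
 D=D_{-1}(Q\otimes K,S,\gamma)
\]
the \emph{transform} of $(\cG,S,H)$.

\begin{proposition}\label{prop:duality}
Suppose that
\begin{equation}\label{eq:deformed}
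 i\Lambda F_H=\lambda\Id-\kappa\,\pi_H^\perp
\end{equation}
for a constant $\lambda$. Then the transform $D$ is an NHYM connection on
$(Q\otimes K)\oplus S$. Its holomorphic bundle has $Q\otimes K$ as a
subbundle, with quotient $S$. It preserves a Hermitian form for which the
two summands are orthogonal, the first positive and the second negative.
\end{proposition}

\begin{proof}
By \eqref{eq:deformed}, the form $\beta$ satisfies \eqref{eq:harmonic}.
Work at a point where the coframe has zero covariant derivative. Since
$\omega$ is K\"ahler, \eqref{eq:harmonic} reads
\[
 \nabla_{\bar1}\beta_2-\nabla_{\bar2}\beta_1=0,\qquad
 \nabla_1\beta_1+\nabla_2\beta_2=0.
\]
In the unit frame $\theta^1\wedge\theta^2$ of $K$ we have
$\gamma_1=\beta_2^*$ and $\gamma_2=-\beta_1^*$. Therefore
\[
 \begin{aligned}
 \nabla_{\bar1}\gamma_2-\nabla_{\bar2}\gamma_1
 &=-(\nabla_1\beta_1+\nabla_2\beta_2)^*=0,\\
 \nabla_1\gamma_1+\nabla_2\gamma_2
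 &=(\nabla_{\bar1}\beta_2-\nabla_{\bar2}\beta_1)^*=0,
 \end{aligned}
\]
and $\gamma$ satisfies \eqref{eq:harmonic} too. Moreover,
$\sum\gamma_j\gamma_j^*=\sum\beta_j^*\beta_j$ and
$\sum\gamma_j^*\gamma_j=\sum\beta_j\beta_j^*$. By \eqref{eq:diagonal}
with $\epsilon=-1$, the diagonal blocks of $i\Lambda F_D$ are
\[
 i\Lambda F_Q+\kappa-\sum_j\beta_j^*\beta_j,\qquad
 i\Lambda F_S+\sum_j\beta_j\beta_j^*.
\]
By \eqref{eq:diagonal} with $\epsilon=1$, equation \eqref{eq:deformed}
says that both equal $\lambda\Id$. The other assertions can be read off
from \eqref{eq:block}.
\end{proof}

\begin{remark}\label{rem:functorial}
Consider two triples $(\cG,S,H)$ and $(\cG',S',H')$, and smooth maps
$f_S:S\to S'$ and $f_Q:Q\to Q'$. Then $(f_Q\otimes\Id_K)\oplus f_S$
intertwines the transforms if and only if $f_S\oplus f_Q$ intertwines
the Chern connections. Indeed, both conditions say that $f_S$ and $f_Q$
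are parallel, that $f_S\beta_j=\beta_j'f_Q$, and that
$f_Q\beta_j^*=(\beta_j')^*f_S$.
\end{remark}

\begin{remark}\label{rem:Popov}
If $\omega$ is scalar-flat, \eqref{eq:deformed} is the usual
Hermitian--Einstein equation. Take $X=C\times\PP^1$ with $C$ of genus
$g\ge2$, and let $S=\cO(-k)\subset\cO^{\oplus2}$ be given by a rational
function of degree $k$ on $\PP^1$. The transform of the flat metric has
rank two and discriminant $-8(g-1)(k-1)$. The form $\gamma$ is given by
the derivative of the rational function, as is the vortex field in
\cite{Manton}.
\end{remark}

\section{The deformed Hermitian--Einstein equation}\label{sec:analysis}

In this section $X$ may have any dimension, and $\kappa$ is any smooth
real function. For $a\ge0$, we say that a holomorphic bundle $\cG$ of rank
$r$ is \emph{stable with margin $a$} if
\begin{equation}\label{eq:margin}
 \mu(\cQ)>\mu(\cG)+a
\end{equation}
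for every torsion-free quotient $\cQ$ with $0<\rk\cQ<r$.

\begin{theorem}\label{thm:deformed}
Let $\cG$ be stable with margin $a\ge\sup|\kappa|$. For every holomorphic
subbundle $S\subset\cG$, there are a smooth metric $H$ and a constant
$\lambda$ satisfying \eqref{eq:deformed}.
\end{theorem}

The hypothesis does not involve $S$, and this is essential below. Let
$H_0$ be a Hermitian--Einstein metric on $\cG$, with Chern connection
$\partial_0+\dbar$. Put
\[
 \cR(H)=i\Lambda F_H-\mu(\cG)\Id,\qquad
 \Box=i\Lambda\dbar\partial_0=\partial_0^*\partial_0.
\]
For $H=H_0h$, that is, $H(\cdot,\cdot)=H_0(h\,\cdot,\cdot)$, we have
\begin{equation}\label{eq:R}
 \cR(H)=\partial_0^*(h^{-1}\partial_0h),\qquad
 \Box h=h\,\cR(H)+i\Lambda(\dbar h\wedge h^{-1}\partial_0h).
\end{equation}

\subsection{The a priori estimate}
The first step below is the limiting argument of Uhlenbeck--Yau
\cite{UY}, with attention to the constant.

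\begin{proposition}\label{prop:estimate}
Let $\cG$ be stable with margin $a$. Let $\cB$ be the set of smooth
positive $H_0$-self-adjoint endomorphisms $h$ such that $\det h=1$ and all
eigenvalues of $\cR(H_0h)$ lie in $[-a,a]$. Then $h$ and $h^{-1}$ are
bounded in $C^1$, uniformly for $h\in\cB$.
\end{proposition}

\begin{proof}
We need three inequalities. The last term in \eqref{eq:R} has
nonpositive trace. The same computation applies to $f=h^{-1}h'$ with
$h,h'\in\cB$. Since $f$ is positive and self-adjoint for both $H_0h$ and
$H_0h'$, it gives
\begin{equation}\label{eq:subsolution}
 \Box\tr f\le\tr\bigl(f(\cR(H_0h')-\cR(H_0h))\bigr)\le2a\tr f.
\end{equation}
Next, if $u\ge0$ and $\Box u\le C$, then $u\le e^{-t\Box}u+Ct$. Hence
\begin{equation}\label{eq:meanvalue}
 \sup u\le C_t\|u\|_{L^1}+Ct\qquad(t>0),
\end{equation}
with $C_t$ independent of $u$. For fixed $C$, such functions tend to zero
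uniformly if they do so in $L^1$. Finally, for $0<\sigma\le1$,
\[
 |h^{-\sigma/2}\partial_0h^\sigma|^2
 \le\langle h^{-1}\partial_0h,\partial_0h^\sigma\rangle.
\]
In an eigenbasis of $h$, this reduces to $0\le(1-x^\sigma)/(1-x)\le1$ for
$x>0$. Integrating and using \eqref{eq:R}, we obtain
\begin{equation}\label{eq:power}
 \|h^{-\sigma/2}\partial_0h^\sigma\|_{L^2}^2
 \le\int_X\tr\bigl(\cR(H_0h)h^\sigma\bigr)\le a\int_X\tr h^\sigma
\end{equation}
for $h\in\cB$, and hence for every positive constant multiple of $h$.

\smallskip
\emph{Step 1: the uniform bound.}
Suppose that $h_j\in\cB$ and $\sup\tr h_j\to\infty$. Put
$g_j=h_j/\sup\tr h_j$, so that $0<g_j\le\Id$ and $\det g_j\to0$. By
\eqref{eq:power},
\[
 \|\partial_0g_j^\sigma\|_{L^2}^2\le a\int_X\tr g_j^\sigma\le ar.
\]
As $g_j^\sigma$ is self-adjoint, it is bounded in $L^2_1$. After passing
to a subsequence, $g_j\to g$ almost everywhere. Then
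$g_j^\sigma\to g^\sigma$ weakly in $L^2_1$ for each $\sigma$, and
$\det g=0$. Since $\Id\in\cB$ and $\sup\tr g_j=1$, inequalities
\eqref{eq:subsolution} and \eqref{eq:meanvalue} show that $g\not\equiv0$.

Let $\pi$ be the orthogonal projection onto $\ker g$. As $\sigma\to0$,
we have $g^\sigma\to\Id-\pi$ pointwise and weakly in $L^2_1$. Thus
\begin{equation}\label{eq:pi-energy}
 \|\partial_0\pi\|_{L^2}^2\le a\int_X\tr(\Id-\pi).
\end{equation}
For $0<x\le1$ and $\tau>0$,
\[
 0\le1-x^\tau\le\tau\log(1/x)\le(2\tau/\sigma)\,x^{-\sigma/2}.
\]
So \eqref{eq:power} gives
$\|(\Id-g_j^\tau)\partial_0g_j^\sigma\|_{L^2}\le(2\tau/\sigma)\sqrt{ar}$.
Let $j\to\infty$, then $\tau\to0$, then $\sigma\to0$. The result is
$\pi\,\partial_0\pi=0$, which is equivalent to $(\Id-\pi)\dbar\pi=0$.

By the regularity theorem of \cite{UY}, an $L^2_1$ orthogonal projection
with this property is, outside an analytic set of codimension at least
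two, the projection onto a saturated coherent subsheaf $\cF\subset\cG$.
Here $0<\rk\cF<r$, since $\det g=0$ and $g\not\equiv0$. The Chern--Weil
formula \cite[Lemma~3.2]{Simpson} gives
$\deg\cF=\mu(\cG)\rk\cF-\|\partial_0\pi\|_{L^2}^2$. For $\cQ=\cG/\cF$,
inequality \eqref{eq:pi-energy} now yields
\[
 \mu(\cQ)-\mu(\cG)=\|\partial_0\pi\|_{L^2}^2/\rk\cQ\le a,
\]
contrary to \eqref{eq:margin}. Hence $h$ is uniformly bounded on $\cB$,
and so is $h^{-1}$ because $\det h=1$.

\smallskip
\emph{Step 2: compactness in $C^0$.}
By Step~1 and \eqref{eq:power}, $\cB$ is bounded in $L^2_1$. Every
sequence in $\cB$ therefore has a subsequence $(h_j)$ converging in $L^2$.
The functions
\[
 u_{jk}=\tr(h_j^{-1}h_k)+\tr(h_k^{-1}h_j)-2r
\]
are uniformly comparable to $|h_j-h_k|^2$, so they tend to zero in $L^1$.
By \eqref{eq:subsolution} and \eqref{eq:meanvalue}, they tend to zero
uniformly. Thus $\cB$ is precompact in $C^0$.

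\smallskip
\emph{Step 3: derivatives.}
Fix $\ell>2n$. Equation \eqref{eq:R} and the elliptic estimate give
\[
 \|h\|_{L^\ell_2}\le C\bigl(1+\|\nabla h\|_{L^{2\ell}}^2\bigr).
\]
Cover $\cB$ by finitely many $C^0$ balls of radius $\delta$ with smooth
centres. Let $h'$ be the centre of a ball containing $h$, and apply the
Gagliardo--Nirenberg inequality
$\|\nabla v\|_{L^{2\ell}}^2\le C\|v\|_{C^0}\|v\|_{L^\ell_2}$ to $v=h-h'$.
This gives $\|h\|_{L^\ell_2}\le C_\delta+C'\delta\|h\|_{L^\ell_2}$, with
$C'$ independent of $\delta$. For small $\delta$ we obtain a bound in
$L^\ell_2\subset C^1$.
\end{proof}

\subsection{Existence and families}

\begin{proof}[Proof of Theorem~\ref{thm:deformed}]
Let $q=\rk(\cG/S)$. For $0\le t\le1$ and a trace-free $H_0$-self-adjoint
endomorphism $s$, consider
\begin{equation}\label{eq:homotopy}
 \cR(H_0e^s)=-t\kappa\Bigl(\pi^\perp_{H_0e^s}-\frac qr\Id\Bigr).
\end{equation}
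Both sides are trace-free and self-adjoint for $H_0e^s$. After
conjugation by $e^{s/2}$ they are self-adjoint for $H_0$, and the
second-order term becomes
\[
 \frac{\sinh(\ad s/2)}{\ad s/2}\,\Box s.
\]
The operator in front of $\Box s$ is an automorphism of the bundle of
trace-free self-adjoint endomorphisms. The operator $\Box$ preserves
sections of this bundle, since $H_0$ is Hermitian--Einstein. It is
invertible on them, since $\cG$ is simple. So \eqref{eq:homotopy} is
equivalent to an equation
\[
 s=T_t(s):=\Box^{-1}\bigl(\mathsf B(s,\nabla s)+t\,\mathsf C(s)\bigr),
\]
where $\mathsf B$ and $\mathsf C$ are smooth fibrewise maps and
$\mathsf B$ is quadratic in $\nabla s$.

Since $\Box^{-1}:C^0\to C^1$ is compact, $T_t$ is a compact homotopy on
the Banach space of $C^1$ sections. Its fixed points are smooth by
elliptic regularity. The eigenvalues of the right side of
\eqref{eq:homotopy} lie in $[-a,a]$, so Proposition~\ref{prop:estimate}
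confines all fixed points to one ball. At $t=0$ the only fixed point is
$s=0$, by uniqueness of the Hermitian--Einstein metric, and $T_0$ has zero
derivative there. The Leray--Schauder degree of $\Id-T_t$ on a large ball
is therefore one for every $t$. Hence $T_1$ has a fixed point $s$.

Finally, choose a function $u$ with $\Box u=\frac qr(\int_X\kappa-\kappa)$.
Then $H=e^uH_0e^s$ solves \eqref{eq:deformed} with
$\lambda=\mu(\cG)+\frac qr\int_X\kappa$.
\end{proof}

We do not claim that the solution is unique. The following lemma is
enough to produce families.

\begin{lemma}\label{lem:families}
In Theorem~\ref{thm:deformed}, let $(S_y)_{y\in\mathcal U}$ be a
holomorphic family of subbundles of $\cG$, where $\mathcal U$ is a
connected complex manifold. Over some nonempty open subset of
$\mathcal U$, the solutions can be chosen to depend continuously on $y$ in
the $C^\infty$ topology.
\end{lemma}

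\begin{proof}
The map $(y,s)\mapsto s-T_{1,y}(s)$ from $\mathcal U\times C^1$ to $C^1$
is real analytic. Its derivative in $s$ is the identity plus a compact
operator. By Lyapunov--Schmidt reduction, its zero set $\mathcal Z$ is
locally a real analytic subset of a finite-dimensional submanifold. Since
$C^1$ is separable, $\mathcal Z$ is a countable union of
finite-dimensional analytic manifolds. The projection
$\mathcal Z\to\mathcal U$ is surjective by the preceding proof. By Sard's
theorem it is a submersion at some point of one of these manifolds, and so
it has a continuous local section. Elliptic regularity improves continuity
in $C^1$ to continuity in $C^\infty$.
\end{proof}

\section{The topological types on a surface}\label{sec:surface}

We need bundles with a prescribed margin and a prescribed large $c_2$.
They must become globally generated after a twist that is small compared
with $c_2$. We use the Serre construction in higher rank; compare
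\cite{LQ} and \cite[\S5.1]{HL}.

\begin{lemma}\label{lem:Serre}
Let $X$ be a projective surface with a K\"ahler form $\omega$, a very
ample line bundle $L$ and a holomorphic line bundle $M$. Let $r\ge2$ and
$a\ge0$. There are integers $d$ and $k_0$ such that, for every sufficiently
large integer $m$, some holomorphic bundle $\cG_m$ of rank $r$ has the
following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\det\cG_m\simeq M$ and $c_2(\cG_m)=m$.
\item $\cG_m$ is stable with margin $a$ and contains $L^{-d}$ as a
subsheaf.
\item $\cG_m\otimes L^k$ is globally generated for $k\ge2\sqrt m+k_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $d>0$ with $\frac1r\deg M+d\deg L>ra$. Put
$N=M\otimes L^{(r-1)d}$ and
\[
 b=\max\bigl\{\deg(N\otimes L^d\otimes K),\ r(|\deg M|+a+d\deg L)\bigr\}.
\]
Call a finite subset of $X$ \emph{large} if every effective divisor of
degree at most $b$ misses at least two of its points. Such sets exist.
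Indeed, $[\omega]-\varepsilon c_1(L)$ is a K\"ahler class for small
$\varepsilon>0$, so these divisors $C$ satisfy $C\cdot L\le b'$ for some
integer $b'\ge0$. Choose $b'+1$ distinct irreducible curves in $|L|$ and
$b'+2$ points on each, all distinct. If $C$ missed at most one of the
points, it would contain all the curves, contradicting $C\cdot L\le b'$.

Fix pairwise disjoint large sets $Z_1^0,\dots,Z_{r-1}^0$, with union
$Z^0$. Given an integer $y\ge0$, use the four-square theorem to write
\[
 y=(t_1^2+\dots+t_4^2)(L\cdot L)+\rho,\qquad
 t_j\ge0,\quad0\le\rho<L\cdot L.
\]
Let $Y$ be a disjoint union of $\rho$ points and, for each $t_j>0$, a
transverse intersection of two curves in $|L^{t_j}|$. We take $Y$ disjoint
from $Z^0$. Then $|Y|=y$. The ideal $\cI_Y$ is the product of the ideals of
the pieces, so $\cI_Y\otimes L^k$ is globally generated for
$k\ge\sum t_j+\rho$. In particular, this holds for $k\ge2\sqrt y+L\cdot L$.
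Put $Z_1=Z_1^0\cup Y$, $Z_i=Z_i^0$ for $i>1$, and $Z=Z^0\cup Y$.

A section of $N\otimes L^d\otimes K$ that vanishes at all but one point
of $Z_i$ is zero. The Cayley--Bacharach condition therefore holds, and
\cite[Theorem~5.1.1]{HL} gives locally free extensions
\[
 0\longrightarrow L^{-d}\longrightarrow\cG^{(i)}\longrightarrow
 N\otimes\cI_{Z_i}\longrightarrow0.
\]
Let $\cG$ be the fibre product of the $\cG^{(i)}$ over $N$. It fits into
an exact sequence
\begin{equation}\label{eq:Serre}
 0\longrightarrow(L^{-d})^{\oplus(r-1)}
 \xrightarrow{(s_1,\dots,s_{r-1})}\cG\longrightarrow
 N\otimes\cI_Z\longrightarrow0.
\end{equation}
Near a point of $Z_i$, the maps $\cG^{(j)}\to N$ with $j\ne i$ are split
surjections, so $\cG\simeq\cG^{(i)}\oplus\cO^{\oplus(r-2)}$ there. Thus
$\cG$ is locally free and $s_i$ vanishes on $Z_i$. We have
$\det\cG\simeq M$, and $c_2(\cG)-y$ is independent of $y$. This gives~(i).

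For $k\ge2\sqrt y+\mathrm{const}$, the outer terms of \eqref{eq:Serre}
twisted by $L^k$ are globally generated, and $H^1(X,L^{k-d})=0$. This
gives~(iii).

For~(ii), let $\cQ=\cG/\cF$ be torsion-free of rank $j$, with $0<j<r$.
If $\cF$ lies in $(L^{-d})^{\oplus(r-1)}$, then $\mu(\cF)\le-d\deg L$, and
\[
 \mu(\cQ)-\mu(\cG)=\frac{r-j}{j}\bigl(\mu(\cG)-\mu(\cF)\bigr)>a
\]
by the choice of $d$. Otherwise the $s_i$ generate $\cQ$ generically.
Some wedge $s_{i_1}\wedge\dots\wedge s_{i_j}$ then maps to a nonzero
section of $\det\cQ\otimes L^{jd}$. This section vanishes on the large set
$Z_{i_1}$. Hence $\deg\cQ+jd\deg L>b$, and
$\mu(\cQ)>|\deg M|+a\ge\mu(\cG)+a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
The condition on $c_1(E)$ is necessary by Chern--Weil theory. Assume that
it holds, fix $p$, and put $q=r-p\ge2$. We may take $L$ very ample. By the
Lefschetz theorem on $(1,1)$-classes, there is a holomorphic line bundle
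$M$ with $c_1(M)=c_1(E)-q\,c_1(K)$ in $H^2(X,\ZZ)$. Set
\begin{equation}\label{eq:mk}
 m_k=c_2(E)-(q-1)K\cdot M-\binom q2K\cdot K+pk\,K\cdot L.
\end{equation}
Since $K\cdot L>0$, the integers $m_k$ tend to infinity linearly in $k$.
For large $k$, let $\cG=\cG_{m_k}$ be given by Lemma~\ref{lem:Serre} with
$a=\sup|\kappa|$. Then $k\ge2\sqrt{m_k}+k_0$, so $\cG\otimes L^k$ is
globally generated.

\smallskip
\emph{Existence.}
The locus where $p$ general sections of a globally generated bundle of
rank $r$ are dependent is empty or has codimension $q+1\ge3$. On a surface
it is empty. So every $W$ in a nonempty Zariski open subset
$\mathcal U_k$ of the Grassmannian of $p$-planes in
$H^0(X,\cG\otimes L^k)$ defines a subbundle
\[
 S=W\otimes L^{-k}\subset\cG,\qquad Q=\cG/S.
\]
Theorem~\ref{thm:deformed} and Proposition~\ref{prop:duality} give an
NHYM connection $D$ on $E'=A\oplus S$, where $A=Q\otimes K$. It preserves
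a Hermitian form $J$ of signature $(q,p)$. Since
$c_1(Q)=c_1(M)+pk\,c_1(L)$, we have
\[
 \begin{aligned}
 c_1(E')&=c_1(M)+q\,c_1(K)=c_1(E),\\
 \ch_2(E')&=\ch_2(\cG)+K\cdot M+pk\,K\cdot L+\tfrac q2K\cdot K.
 \end{aligned}
\]
With $c_2=\frac12c_1^2-\ch_2$ and \eqref{eq:mk}, this gives
$c_2(E')=c_2(E)$. Complex vector bundles over a closed oriented
four-manifold are determined by their rank, $c_1$ and $c_2$. Thus
$E'\simeq E$ as smooth bundles.

The holomorphic bundle of $D$ has $L^{-k}$ as a quotient. As $k$ is
arbitrarily large, this also gives~(ii).

\smallskip
\emph{Irreducibility.}
The slopes $\mu(\cG)$ and $\mu(E)$ do not depend on $k$, and $Q$ is a
quotient of the stable bundle $\cG$. For large $k$ we therefore have
\begin{equation}\label{eq:vanishing}
 \Hom(A,S)=0,\qquad\Hom(A,S\otimes\Omega_X^1)=0,\qquad\mu(S)<\mu(E),
\end{equation}
where $\Hom$ denotes global holomorphic homomorphisms.

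Let $B\subset E'$ be a parallel subbundle, and let $B^\perp$ be its
$J$-orthogonal. Then $B\cap B^\perp$ is a parallel isotropic subbundle.
It meets the positive subbundle $A$ trivially, so it embeds
holomorphically in the semistable bundle $S$. If it were nonzero, its
slope would be $\mu(E)>\mu(S)$, which is impossible. Hence
$E'=B\oplus B^\perp$.

The projection onto $B$ is parallel, and so holomorphic. It preserves $A$
by \eqref{eq:vanishing}. Being $J$-self-adjoint, it also preserves
$A^\perp=S$. By Remark~\ref{rem:functorial}, it comes from a holomorphic
endomorphism of $\cG$, which is a scalar. Thus $B=0$ or $B=E'$.

In particular $\gamma\ne0$. By \eqref{eq:vanishing}, $\gamma^*$ is not
holomorphic. So the off-diagonal curvature of $D$ is nonzero, and $D$ is
not flat.

\smallskip
\emph{Families.}
Let $D$ and $D'$ arise from $W,W'\in\mathcal U_k$, and let $f$ be an
isomorphism between them. By irreducibility, $f^*J'$ is a constant
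multiple of $J$. Since $S'\simeq S$, \eqref{eq:vanishing} gives $f(A)=A'$.
So $f$ is block diagonal. Remark~\ref{rem:functorial} yields a
holomorphic automorphism of $\cG$ carrying $S$ to $S'$. It is a scalar,
and therefore $W=W'$.

Lemma~\ref{lem:families} now gives a continuous family of pairwise
inequivalent connections over a ball in $\mathcal U_k$. Over this ball the
underlying smooth bundles can be identified with $E$ continuously. Finally,
\[
 \dim_\CC\mathcal U_k\ge p\bigl(h^0(X,L^{k-d})-p\bigr)
 \longrightarrow\infty,
\]
which proves~(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
In the first case, a positive multiple of $K$ is represented by a nonzero
effective divisor. Thus $K\cdot L>0$ for every ample $L$.

B\u anic\u a and Le Potier \cite{BL} proved that every holomorphic bundle
on a non-projective compact surface has $\Delta\ge0$. This settles the
non-projective case, for every metric.

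If $c_1(X)=0$ in real cohomology, choose the Ricci-flat metric in the
given class \cite{Yau}. After passing to a finite unramified cover, we may
assume that it is hyperk\"ahler. An NHYM connection on $E$ induces an
anti-self-dual connection on $\End E$. This makes $\End E$ holomorphic for
every complex structure in the twistor sphere. An integral class of
positive square has nonzero self-dual part, so it has type $(1,1)$ for at
most two of these structures. Hence one of the structures is
non-projective, and $2r^2\Delta(E)=\Delta(\End E)\ge0$.
\end{proof}

\section{The K\"ahler--Einstein construction}\label{sec:KE}

Let $(X,\omega)$ be as in Theorem~\ref{thm:KE}. Then $K$ or $K^{-1}$ is
ample. Fix a very ample power $L$ of it such that the complete
intersection curves of $|L|$ have genus at least two. The class
$\eta=c_1(L)$ is a positive multiple of $[\omega]$. We construct two
supplies of NHYM bundles, which lie on opposite sides of \eqref{eq:BL},
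and then combine them.

\subsection{Chains of tensor bundles}

\begin{proposition}\label{prop:chain}
There is a nonzero bundle $P$ such that, for every $N\ge1$, the smooth
bundle
\[
 P_N=P\otimes(\cO\oplus K\oplus\dots\oplus K^{N-1})
\]
carries an NHYM connection.
\end{proposition}

\begin{proof}
Regard $V=\Omega_X^1$ as the bundle associated with the standard
representation of $U(n)$. For a dominant weight $\nu\in\ZZ^n$, let $V_\nu$
be the bundle associated with the irreducible representation of highest
weight $\nu$. We give it the Levi-Civita connection $\nabla$. By the
Einstein condition, $i\Lambda F_\nabla$ is a constant scalar on $V$, and
hence equals $\mu(V_\nu)\Id$ on $V_\nu$.

Let $e_1,\dots,e_n$ be the standard basis of $\ZZ^n$, with indices taken
modulo $n$. If $\nu$ and $\nu+e_i$ are dominant, Pieri's rule gives a
nonzero equivariant map $\mathsf p:V\otimes V_\nu\to V_{\nu+e_i}$. It
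defines a nonzero parallel form
\begin{equation}\label{eq:Pieri}
 \sum_{k}\bar\theta^k\otimes\mathsf p(\theta^k\otimes\,\cdot\,)
 \in\Omega^{0,1}(\Hom(V_\nu,V_{\nu+e_i})).
\end{equation}

Choose a dominant weight $\nu_0$ whose consecutive entries differ by at
least three. Define $\nu_1,\nu_2,\dots$ by taking the steps
\begin{equation}\label{eq:walk}
 +e_i,\quad+e_i,\quad-e_{i+2}\qquad(i=1,2,3,\dots)
\end{equation}
in succession. During the first $3n$ steps, each entry differs from its
initial value by a number in $[-1,2]$. Also
$\nu_{j+3n}=\nu_j+(1,\dots,1)$. So all the $\nu_j$ are dominant, and
$V_{\nu_{j+3n}}=V_{\nu_j}\otimes K$. With
$P=\bigoplus_{0\le j<3n}V_{\nu_j}$, we have
$P_N=\bigoplus_{0\le j<3nN}V_{\nu_j}$.

For $0<j<3nN$, let $\alpha_j$ be the form \eqref{eq:Pieri} joining
$V_{\nu_{j-1}}$ and $V_{\nu_j}$. It is directed from the smaller weight to
the larger one. For real constants $t_j$, put
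\[
 D=\nabla+\Phi,\qquad\Phi=\sum_j(\alpha_j-t_j\alpha_j^*).
\]
Since $\Phi$ is parallel, $F_D=F_\nabla+\Phi\wedge\Phi$. Its only possible
off-diagonal blocks join $V_{\nu_{j-1}}$ and $V_{\nu_{j+1}}$. There are
two cases.

Suppose that the two steps between these summands are both $+e_i$. The
blocks are $\alpha_{j+1}\wedge\alpha_j$ and a multiple of its adjoint.
The former is induced by an equivariant map
$\bigwedge^2V\otimes V_{\nu_{j-1}}\to V_{\nu_{j-1}+2e_i}$. This map is
zero, because $2e_i$ is not a weight of $\bigwedge^2V$.

Otherwise the steps have opposite signs, and the blocks have type $(1,1)$.
The steps are either $+e_i,-e_{i+2}$ or $-e_{i+2},+e_{i+1}$. Since $n\ge3$,
they do not cancel, so $\nu_{j-1}\ne\nu_{j+1}$. The contractions of the
blocks with $\Lambda$ are equivariant, and they vanish by Schur's lemma.

The diagonal blocks have type $(1,1)$. By Schur's lemma, $i\Lambda F_D$ is
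a constant scalar on each summand. It remains to make these scalars equal.
As in \eqref{eq:diagonal}, the $j$th term of $\Phi$ contributes
$y_j=\pm t_j|\alpha_j|^2$ to the trace of $i\Lambda F_D$ on
$V_{\nu_{j-1}}$, and $-y_j$ to its trace on $V_{\nu_j}$. The numbers
$y_j$ can be prescribed freely. With $y_0=y_{3nN}=0$, the equations are
\[
 y_{j+1}-y_j=\bigl(\mu(P_N)-\mu(V_{\nu_j})\bigr)\rk V_{\nu_j}
 \qquad(0\le j<3nN).
\]
The right sides sum to zero, so a solution exists.
\end{proof}

\subsection{Stable bundles and the set of Chern characters}
The second supply comes from Maruyama's elementary transformations
\cite{Maruyama}.

\begin{lemma}\label{lem:elementary}
Let $V$ be a holomorphic bundle of rank $r\ge n$. For every sufficiently
large $l$, and every $k$ sufficiently large in terms of $l$, there is a
stable bundle $V_{l,k}$ with
\begin{equation}\label{eq:elementary}
 \ch(V_{l,k})=\ch(V)\,e^{l\eta}-e^{k\eta}(1-e^{-rl\eta}).
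\end{equation}
In particular, $V_{l,k}$ has the same rank and degree as $V$.
\end{lemma}

\begin{proof}
Let $C$ be a smooth complete intersection of $n-1$ members of $|L|$. Its
genus is at least two, so it carries a stable bundle $V_0$ of rank $r$ and
determinant $\det V|_C$. For large $l$, the bundle
$V_0^*\otimes(V\otimes L^l)|_C$ is globally generated. A general map
$f:V_0\to(V\otimes L^l)|_C$ then has a determinant
$\det f\in H^0(C,L^{rl})$ with only simple zeros $x_i$. The image of $f$
consists of the sections whose value at each $x_i$ lies in the hyperplane
$\operatorname{im}f(x_i)$.

For large $l$, the section $\det f$ extends to $X$, and
$\cI_C\otimes L^{rl}$ is globally generated. By Bertini's theorem, a
general extension has a smooth zero divisor $Y$. It meets $C$ transversally
at the $x_i$. For large $k$, choose a general map
$(V\otimes L^l)|_Y\to L^k|_Y$ whose kernel at each $x_i$ is
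$\operatorname{im}f(x_i)$. It is surjective, since $r>\dim Y$. Put
\[
 V_{l,k}=\ker(V\otimes L^l\longrightarrow L^k|_Y).
\]
This sheaf is locally free and satisfies \eqref{eq:elementary}. Its
restriction to $C$ is $V_0$. By openness of stability, its restriction to
a general complete intersection curve is stable. Hence $V_{l,k}$ is
stable.
\end{proof}

Let $\cA\subset H^{\mathrm{even}}(X,\QQ)$ be the algebra of algebraic
classes. It is the rational span of the Chern characters of holomorphic
bundles. Let $\cA_0$ be the ideal of classes whose $H^0$ component is zero
and whose $H^2$ component has degree zero. Then
$\cA=\QQ\oplus\QQ\eta\oplus\cA_0$. Define
\[
 \cC=\bigl\{\ch(E)/\rk E:\ E\text{ is an NHYM bundle of degree zero}\bigr\}
 \subset1+\cA_0.
\]
This set contains $1$. Tensor products and direct sums show that it is
closed under products and rational convex combinations.

\begin{proposition}\label{prop:cone}
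We have $\cC=1+\cA_0$.
\end{proposition}

\begin{proof}
For every $\xi\in\cA$ there are an integer $b>0$ and a holomorphic bundle
$V$, of degree zero and rank at least $n$, with
\begin{equation}\label{eq:realize}
 \ch(V)\equiv b\,\xi\pmod{\QQ[\eta]}.
\end{equation}
Here $\QQ[\eta]$ is viewed as a linear subspace of $\cA$. To see this,
write a positive multiple of $\xi$ as $\ch(V_1)-\ch(V_2)$. Let $V_3$ be the
kernel of a surjection onto $V_2$ from a sum of powers of $L$. Take for $V$
a suitable sum of copies of $V_1\oplus V_3$ and powers of $L$.

Stable bundles are NHYM. So \eqref{eq:realize} and
Lemma~\ref{lem:elementary} show that $\cC$ and $\eta\cA$ together span
$\cA$.

Let $\phi:\cA\to\RR$ be a $\QQ$-linear map with
$\phi(1)=\phi(\eta)=0$ and $\phi\ge0$ on $\cC$. We claim that $\phi=0$.

First we show that $\phi(\eta^2\cA)=0$. If not, let $d\ge2$ be the largest
integer with $\phi(\eta^d\cA)\ne0$, and let $u\in\cC$. Apply
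Lemma~\ref{lem:elementary} to $V=\cO^{\oplus n}$, fix $l$, and let
$k\to\infty$. Then
\[
 0\le\phi\bigl(\ch(V_{l,k})\,u\bigr)
 =-\frac{nl\,k^{d-1}}{(d-1)!}\,\phi(\eta^du)+O(k^{d-2}).
\]
Using also the dual bundles, for which $\eta$ is replaced by $-\eta$ in
\eqref{eq:elementary}, we obtain
\begin{equation}\label{eq:sign-stable}
 \phi(\eta^du)\le0,\qquad(-1)^d\phi(\eta^du)\le0\qquad(u\in\cC).
\end{equation}
Next, write $c_1(K)=c\eta$ with $c\ne0$, and put
$w=\ch(\End P)/(\rk P)^2$. By Proposition~\ref{prop:chain}, $\End P_N$ is
an NHYM bundle of degree zero. In particular $w\in\cC$, and
\[
 0\le\sum_{0\le x,y<N}\phi\bigl(e^{c(x-y)\eta}\,wu\bigr)
 =\sum_{j=0}^d\frac{c^j}{j!}\,\phi(\eta^jwu)\sum_{0\le x,y<N}(x-y)^j.
\]
If $d$ is even, the innermost sum for $j=d$ grows like $N^{d+2}$, and the
others are $O(N^d)$. Then $\phi(\eta^dwu)\ge0$.

Since $wu\in\cC$, inequalities \eqref{eq:sign-stable} now give
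$\phi(\eta^dwu)=0$ for either parity of $d$. This equality also holds for
$u\in\eta\cA$, by maximality of $d$, and hence for all $u\in\cA$. As $w$
is invertible in $\cA$, we get $\phi(\eta^d\cA)=0$, a contradiction.

It follows that $\phi$ vanishes on $\QQ[\eta]$. By \eqref{eq:elementary}
and \eqref{eq:realize}, every $\xi\in\cA$ then satisfies
$\phi(\xi e^{l\eta})\ge0$ for all large $l$. The same is true of $-\xi$.
So the polynomial $l\mapsto\phi(\xi e^{l\eta})$ is zero, and
$\phi(\xi)=0$. This proves the claim.

By the supporting hyperplane theorem, the convex hull of $\cC$ is a
neighbourhood of $1$ in $1+\cA_0\otimes\RR$. A rational point of this hull
is a rational convex combination of points of $\cC$, so it lies in $\cC$.
Finally, let $v\in1+\cA_0$. The ideal $\cA_0$ is nilpotent, so
$v^{1/m}=\exp(\frac1m\log v)$ belongs to $1+\cA_0$. It tends to $1$ as
$m\to\infty$. For large $m$ it lies in $\cC$, and so does its $m$th power
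$v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KE}]
If $E^{\oplus m}$ carries an NHYM connection, it has a holomorphic
structure, and $\ch(E)\in\cA$.

Conversely, suppose that $\ch(E)\in\cA$, and let $r=\rk E$. Then $\det E$
has a holomorphic structure. Lemma~\ref{lem:elementary}, applied to
$(\det E\oplus\cO^{\oplus(r-1)})^{\oplus n}$, gives a stable bundle $G$
with $\mu(G)=\mu(E)$. Hence
\[
 \frac{\ch(E)}{r}\Bigl(\frac{\ch(G)}{\rk G}\Bigr)^{-1}\in1+\cA_0=\cC.
\]
Tensoring $G$ with an NHYM bundle that represents this element, we obtain
an NHYM bundle $E'$, of some rank $r'$, with $r\ch(E')=r'\ch(E)$.

The Chern character is a rational isomorphism from topological $K$-theory
onto $H^{\mathrm{even}}(X,\QQ)$ \cite{AH}. So $r[E']-r'[E]$ is killed by
some integer $b\ge n$. Over a manifold of real dimension $2n$, complex
bundles of rank at least $n$ with the same $K$-theory class are isomorphic.
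Thus $E^{\oplus br'}\simeq(E')^{\oplus br}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Hodge}]
If the Hodge conjecture holds for $X$, apply Theorem~\ref{thm:KE}.
Conversely, let $\xi$ be a rational Hodge class of positive degree. By
\cite{AH}, a positive multiple of $\xi$ equals $\ch(E)-\rk E$ for some
smooth bundle $E$. Its Chern classes are Hodge classes. If a multiple of
$E$ carries an NHYM connection, then $\xi\in\cA$.
\end{proof}

\section{The autoduality conjecture}\label{sec:autodual}

On a hyperk\"ahler manifold all tensor bundles have degree zero. We can
then replace the chain of Proposition~\ref{prop:chain} by a cycle.

\begin{proof}[Proof of Theorem~\ref{thm:autodual}]
Both $T^{1,0}X$ and $T^{0,1}X$ are identified with the bundle $V$
associated with the standard representation of $Sp(m)$. A $(1,1)$-form is
thus a bilinear form on $V$. It is $SU(2)$-invariant exactly when it is
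symmetric.

Let $W_0,W_1,W_2,W_3$ be the bundles associated with the irreducible
representations of highest weights
\[
 e_1,\qquad2e_1,\qquad2e_1+e_2,\qquad e_1+e_2.
\]
In particular $W_0=V$ and $W_1=S^2V$. The Levi-Civita connection $\nabla$
on $E=\bigoplus W_j$ is autodual, so the Chern classes of $E$ are
$SU(2)$-invariant.

Cyclically consecutive weights differ by some $\pm e_i$. There are
therefore nonzero equivariant maps $\mathsf p_j:V\otimes W_j\to W_{j+1}$
for $j\in\ZZ/4$. Regard $\mathsf p_0,\mathsf p_2$ as $(0,1)$-forms and
$\mathsf p_1,\mathsf p_3$ as $(1,0)$-forms, with values in $\End E$. They
are parallel, so $D=\nabla+\sum\mathsf p_j$ has curvature
\[
 F_D=F_\nabla+\sum_j\mathsf p_{j+1}\wedge\mathsf p_j.
\]
Each term has type $(1,1)$. The contraction of
$\mathsf p_{j+1}\wedge\mathsf p_j$ with $\Lambda$ is an equivariant map
$W_j\to W_{j+2}$, so it is zero. Thus $D$ is NHYM.

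Consider the equivariant surjection
\[
 V^{\otimes3}\longrightarrow W_2,\qquad
 v\otimes u\otimes x\longmapsto
 \mathsf p_1\bigl(v\otimes\mathsf p_0(u\otimes x)\bigr).
\]
It is symmetric in $u$ and $x$. If $D$ were autodual, it would also be
symmetric in $v$ and $u$, and would factor through $S^3V$. This is
impossible, because $S^3V$ is irreducible of highest weight $3e_1$.

It remains to prove irreducibility. The $W_j$ are Hermitian--Einstein
with irreducible, pairwise inequivalent holonomy representations. So they
are stable of degree zero and pairwise non-isomorphic. The holomorphic
bundle $(E,D^{0,1})$ is the direct sum of an extension of $W_0$ by $W_1$
and an extension of $W_2$ by $W_3$. Neither extension splits, since its
class has a nonzero parallel, hence harmonic, representative. Every
holomorphic subbundle of degree zero is therefore the sum of one of
$0,\ W_1,\ W_0\oplus W_1$ and one of $0,\ W_3,\ W_2\oplus W_3$. Among
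these, only $0$ and $E$ are preserved by $\mathsf p_1$ and $\mathsf p_3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} L.~\'Alvarez-C\'onsul and O.~Garc\'ia-Prada,
\emph{Dimensional reduction and quiver bundles},
J. Reine Angew. Math. \textbf{556} (2003), 1--46.

\bibitem{AH} M.~F. Atiyah and F.~Hirzebruch,
\emph{Vector bundles and homogeneous spaces},
Proc. Sympos. Pure Math. \textbf{3} (1961), 7--38.

\bibitem{Aubin} T.~Aubin,
\emph{\'Equations du type Monge--Amp\`ere sur les vari\'et\'es
k\"ahl\'eriennes compactes}, Bull. Sci. Math. \textbf{102} (1978), 63--95.

\bibitem{BL} C.~B\u anic\u a and J.~Le Potier,
\emph{Sur l'existence des fibr\'es vectoriels holomorphes sur les surfaces
non-alg\'ebriques}, J. Reine Angew. Math. \textbf{378} (1987), 1--31.

\bibitem{BGP} S.~B. Bradlow and O.~Garc\'ia-Prada,
\emph{Higher cohomology triples and holomorphic extensions},
Comm. Anal. Geom. \textbf{3} (1995); arXiv:alg-geom/9506014.

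\bibitem{BFNY} Y.~Brihaye, D.~B. Fairlie, J.~Nuyts and R.~G. Yates,
\emph{Properties of the self dual equations for an $SU(n)$ gauge theory},
J. Math. Phys. \textbf{19} (1978), 2528--2532.

\bibitem{CFYG} E.~Corrigan, D.~B. Fairlie, R.~G. Yates and P.~Goddard,
\emph{The construction of self-dual solutions to $SU(2)$ gauge theory},
Comm. Math. Phys. \textbf{58} (1978), 223--240.

\bibitem{DUW} G.~Daskalopoulos, K.~Uhlenbeck and R.~Wentworth,
\emph{Moduli of extensions of holomorphic bundles on K\"ahler manifolds},
Comm. Anal. Geom. \textbf{3} (1995), 479--522.

\bibitem{Donaldson} S.~K. Donaldson,
\emph{Anti self-dual Yang--Mills connections over complex algebraic
surfaces and stable vector bundles},
Proc. London Math. Soc. \textbf{50} (1985), 1--26.

\bibitem{GG} M.~Garcia-Fernandez and R.~Gonzalez Molina,
\emph{Harmonic metrics for the Hull--Strominger system and stability},
arXiv:2301.08236.

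\bibitem{HL} D.~Huybrechts and M.~Lehn,
\emph{The geometry of moduli spaces of sheaves}, 2nd ed.,
Cambridge University Press, 2010.

\bibitem{KV} D.~Kaledin and M.~Verbitsky,
\emph{Non-Hermitian Yang--Mills connections},
Selecta Math. (N.S.) \textbf{4} (1998), 279--320.

\bibitem{LQ} W.-P. Li and Z.~Qin,
\emph{Stable vector bundles on algebraic surfaces},
Trans. Amer. Math. Soc. \textbf{345} (1994), 833--852.

\bibitem{Lubke} M.~L\"ubke,
\emph{Chernklassen von Hermite--Einstein-Vektorb\"undeln},
Math. Ann. \textbf{260} (1982), 133--141.

\bibitem{Manton} N.~S. Manton,
\emph{Vortex solutions of the Popov equations}, arXiv:1211.4352.

\bibitem{Maruyama} M.~Maruyama,
\emph{Elementary transformations in the theory of algebraic vector
bundles}, Lecture Notes in Math. \textbf{961}, Springer, 1982, 241--266.

\bibitem{MCN} L.~Mason, S.~Chakravarty and E.~T. Newman,
\emph{B\"acklund transformations for the anti-self-dual Yang--Mills
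equations}, J. Math. Phys. \textbf{29} (1988), 1005--1013.

\bibitem{Ono} T.~Ono,
\emph{Manton's vortex equations and anti-self-dual connections},
arXiv:2610.05962.

\bibitem{OR} G.~Ottaviani and E.~Rubei,
\emph{Quivers and the cohomology of homogeneous vector bundles},
Duke Math. J. \textbf{132} (2006), 459--508.

\bibitem{PSZ} C.~Pan, Z.~Shen and X.~Zhang,
\emph{On the existence of harmonic metrics on non-Hermitian Yang--Mills
bundles}, arXiv:2301.01428.

\bibitem{Popov} A.~D. Popov,
\emph{Integrable vortex-type equations on the two-sphere},
arXiv:1208.3578.

\bibitem{Ren} G.~Ren,
\emph{Non-Hermitian Yang--Mills connections with vanishing Chern classes},
arXiv:2609.39961.

\bibitem{Simpson} C.~T. Simpson,
\emph{Constructing variations of Hodge structure using Yang--Mills theory
and applications to uniformization},
J. Amer. Math. Soc. \textbf{1} (1988), 867--918.

\bibitem{SimpsonModuli} C.~T. Simpson,
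\emph{Moduli of representations of the fundamental group of a smooth
projective variety I, II}, Publ. Math. IH\'ES \textbf{79} (1994), 47--129,
and \textbf{80} (1994), 5--79.

\bibitem{UY} K.~Uhlenbeck and S.-T. Yau,
\emph{On the existence of Hermitian--Yang--Mills connections in stable
vector bundles}, Comm. Pure Appl. Math. \textbf{39} (1986), S257--S293.

\bibitem{Wang} X.~Wang,
\emph{Geometry of non-Hermitian Yang--Mills moduli spaces},
arXiv:2606.13403.

\bibitem{Yau} S.-T. Yau,
\emph{On the Ricci curvature of a compact K\"ahler manifold and the
complex Monge--Amp\`ere equation, I},
Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\end{thebibliography}
\end{document}
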